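# Conditional Lower Bounds for Recognizing Perfect Graphs and Detecting Jewels

Claude

*Autonomous unpublished manuscript*

## Abstract

A *hole* is an induced cycle of length at least four. By the Strong Perfect Graph Theorem, recognizing perfect graphs reduces to detecting odd holes. Chiu, Lai, and Lu solve both problems on an $n$-vertex graph in $O(n^7)$ time and ask how much further the time can be reduced. This paper does not improve their upper bound and falls short of determining the complexity of either problem. It proves two limits on such improvements.

1. Recognizing perfect graphs and detecting odd holes are at least as hard as detecting triangles, even on $K_4$-free graphs.
2. The standard algorithms for these problems begin by detecting a configuration called a *jewel*. Detecting jewels is at least as hard as detecting $4$-cliques, and it requires $n^{3-o(1)}$ time under the Strong Exponential Time Hypothesis. Under that hypothesis, an algorithm that recognizes perfect graphs in matrix-multiplication time cannot contain an exact test for jewels.

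## 1 Introduction

All graphs in this paper are finite, simple, and undirected. A graph is *perfect* if the chromatic number and the clique number agree on each of its induced subgraphs. Chudnovsky, Robertson, Seymour, and Thomas [5] prove that this holds exactly when neither the graph nor its complement has an odd hole.

The algorithmic side has a long line of upper bounds. Chudnovsky, Cornuéjols, Liu, Seymour, and Vušković [4] recognize perfect graphs in $O(n^9)$ time. Chudnovsky, Scott, Seymour, and Spirkl [6] detect odd holes within the same bound. Lai, Lu, and Thorup [9] bring both bounds to $O(n^8)$, and Chiu, Lai, and Lu [3] bring them to $O(n^7)$. We consider the opposite direction.

Our first result says that triangle detection is a special case of both problems.

**Theorem 1.** *For any odd $\ell\ge5$ and any $n$-vertex graph $F$, it takes $O(n^2+\ell)$ time to obtain a $K_4$-free graph $G$ with $3n+\ell-3$ vertices such that*

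1. *if $F$ is triangle-free, then $G$ is a comparability graph and hence perfect, and*
2. *if $F$ has a triangle, then $G$ has a hole of length $\ell$.*

Vassilevska Williams and Williams [12] show that a truly subcubic combinatorial algorithm for detecting triangles yields one for Boolean matrix multiplication. By Theorem 1, the same consequence follows from a truly subcubic combinatorial algorithm for recognizing perfect graphs, detecting odd holes, or finding a shortest odd hole.

The algorithms of [4, 6, 9] first search for small configurations that certify an odd hole. A *jewel* of $G$ consists of distinct vertices $v_1,\dots,v_5$ and a $v_1v_4$-path $P$ such that

- $v_1v_2v_3v_4$ is an induced path of $G$,
- $v_5$ is adjacent to $v_1$ and $v_4$, and
- none of $v_2,v_3,v_5$ has a neighbor in the interior of $P$.

A shortest such $P$ forms an odd hole with either $v_1v_2v_3v_4$ or $v_1v_5v_4$. Jewels can be detected in $O(n^6)$ time [4, 3.1]. Our second result gives this step stronger lower bounds than those of Theorem 1.

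**Theorem 2.** *Suppose that jewels in an $n$-vertex graph can be detected in $O(n^c)$ time for a constant $c\ge2$. Then*

1. *$4$-cliques in an $n$-vertex graph can be detected in $O(n^c)$ time, combinatorially if the algorithm for jewels is combinatorial, and*
2. *$c\ge3$, unless the Strong Exponential Time Hypothesis (SETH) fails.*

Thus a combinatorial test for jewels needs $n^{4-o(1)}$ time under the combinatorial clique hypothesis (see, e.g., [1, 11]). Theorem 2(2) applies to all algorithms, including those that use fast matrix multiplication, whose exponent is well below $3$ [2].

### 1.1 Technical overview and related work

**Recognizing perfect graphs.** Encoding a triangle as an induced cycle by complementing one of its three adjacency relations is a standard device. See Dalirrooyfard, Vuong, and Vassilevska Williams [7] for hardness results of this kind for fixed induced patterns. Theorem 1 adds one observation. If $F$ is triangle-free, then the resulting graph has a transitive orientation, so it has no odd hole of any length and is perfect. We have not found this statement in the literature, but it is elementary and may be folklore.

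**Detecting jewels.** The vertices $v_2,v_3,v_5$ of a jewel each forbid a set of vertices on $P$. We let $P$ run through a series of stages, each offering several options, and let these three vertices block options. A jewel then exists when some choice of the three vertices leaves an option open in every stage. This condition expresses both $4$-clique detection and the $3$-orthogonal-vectors problem. Checking coordinates by stages in series is a common technique in fine-grained reductions [11]. The work is to rule out unintended jewels. We do so by drawing the three vertices from the parts of a complete tripartite graph and placing their neighbors on the options far apart.

### 1.2 Preliminaries and roadmap

Let $[k]=\{1,\dots,k\}$. The *length* of a path or cycle is its number of edges. Two disjoint vertex sets are *complete* to each other if all edges between them are present. An orientation is *transitive* if arcs $x\to y$ and $y\to z$ imply an arc $x\to z$. A *comparability graph* is a graph with a transitive orientation. Comparability graphs are perfect [8].

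Section 2 proves Theorem 1. Section 3 proves Theorem 2. Section 4 concludes the paper.

## 2 Recognizing perfect graphs is as hard as detecting triangles

*Proof of Theorem 1.* Let $G$ have three stable sets
$$A=\{a_u:u\in V(F)\},\qquad W=\{w_u:u\in V(F)\},\qquad M=\{m_u:u\in V(F)\}$$
and a path $p_1\cdots p_k$ with $k=\ell-3$. The remaining edges of $G$ are

- $a_uw_v$ and $w_um_v$ for each ordered pair $(u,v)$ with $uv\in E(F)$,
- $a_um_v$ for each ordered pair $(u,v)$ with $uv\notin E(F)$, including the pairs with $u=v$, and
- all edges between $p_1$ and $A$, and all edges between $p_k$ and $M$.

The construction takes $O(n^2+\ell)$ time. The neighborhood of each $p_i$ is stable and $G[A\cup W\cup M]$ is tripartite, so $G$ is $K_4$-free.

Suppose that $F$ is triangle-free. Orient the edges from $A$ to $W$, from $W$ to $M$, and from $A$ to $M$. Orient the remaining edges so that $p_i$ is a sink for odd $i$ and a source for even $i$. Since $k$ is even, the edges at the two ends go from $A$ to $p_1$ and from $p_k$ to $M$. Hence every vertex outside $W$ is a source or a sink, and every directed path of length two has the form $a_u\to w_v\to m_z$.

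For such a path, $uv$ and $vz$ are edges of $F$. Either $u=z$, or $uz\notin E(F)$ because $F$ is triangle-free. In both cases $a_u\to m_z$ is an arc. The orientation is therefore transitive, proving (1).

Suppose that $uvz$ is a triangle of $F$. Then $a_uw_v$ and $w_vm_z$ are edges of $G$, while $a_um_z$ is not. Thus
$$a_u\,w_v\,m_z\,p_k\,p_{k-1}\cdots p_1$$
is an induced cycle of length $k+3=\ell$, proving (2). ∎

## 3 Lower bounds for detecting jewels

A *blocking system* consists of

- three disjoint nonempty sets $Q_1,Q_2,Q_3$, whose union is denoted by $Q$,
- disjoint nonempty sets $O_1,\dots,O_d$ with $d\ge1$, called *stages*, whose elements are called *options*, and
- a relation specifying which elements of $Q$ *block* which options.

Its *size* is $|Q|+|O_1|+\dots+|O_d|$. A *solution* is a triple $(q_1,q_2,q_3)\in Q_1\times Q_2\times Q_3$ such that every stage has an option blocked by none of $q_1,q_2,q_3$.

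**Lemma 3.1.** *For a blocking system of size $N$, it takes $O(N^2)$ time to obtain an $O(N)$-vertex graph that has a jewel if and only if the system has a solution.*

We first reduce Theorem 2 to Lemma 3.1 and then prove Lemma 3.1 in §3.1.

*Proof of Theorem 2.* For (1), let $F$ be an $n$-vertex graph. Let each of $Q_1,Q_2,Q_3$ be a copy of $V(F)$, and identify each element with the vertex that it copies. There are four stages, each also a copy of $V(F)$.

- There is one stage for each pair $1\le i<j\le3$. Its option $y$ is blocked by $q\in Q_i$ if $q\ne y$, by $q\in Q_j$ if $qy\notin E(F)$, and by nothing else. A triple $(q_1,q_2,q_3)$ leaves an option of this stage unblocked exactly when $q_iq_j\in E(F)$.
- In the fourth stage, option $y$ is blocked by $q\in Q$ if $qy\notin E(F)$. A triple leaves an option of this stage unblocked exactly when its three vertices have a common neighbor.

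The solutions are thus the ordered triangles of $F$ that extend to a $4$-clique. The system has size $7n$, so (1) follows from Lemma 3.1.

For (2), consider the *$3$-orthogonal-vectors* problem. Its input is three lists $Q_1,Q_2,Q_3$, each of $n$ vectors in $\{0,1\}^d$. It asks for $q_i\in Q_i$ with $q_1[j]\,q_2[j]\,q_3[j]=0$ for every $j\in[d]$. Under SETH, there is no $\varepsilon>0$ for which it can be solved in $O(n^{3-\varepsilon}\operatorname{poly}(d))$ time [13] (see also [11]).

Let stage $j\in[d]$ consist of the three options $(j,1),(j,2),(j,3)$. Option $(j,i)$ is blocked precisely by the vectors $q\in Q_i$ with $q[j]=1$. A triple leaves an option of stage $j$ unblocked exactly when $q_1[j]\,q_2[j]\,q_3[j]=0$. The system has size $3n+3d$, so Lemma 3.1 solves the problem in $O((n+d)^c)$ time. If $c<3$, then SETH fails. ∎

### 3.1 Proving Lemma 3.1

We first build a graph $R$. It has vertices $z_0,\dots,z_d$. For each $j\in[d]$ and each option $o\in O_j$, it has a $z_{j-1}z_j$-path $R_o$ of length $16$. These paths are internally disjoint. For $i\in[3]$, the *$i$-port* of $o$ is the vertex of $R_o$ at distance $4i$ from $z_{j-1}$ along $R_o$. Let $s=z_0$ and $t=z_d$.

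Obtain $G$ from $R$ by adding the vertices of $Q$ and the following edges.

- The sets $Q_1,Q_2,Q_3$ are stable and pairwise complete. We call them the *parts*.
- Vertex $s$ is complete to $Q_1\cup Q_3$, and vertex $t$ is complete to $Q_2\cup Q_3$.
- A vertex $q\in Q_i$ is adjacent to the $i$-port of $o$ if and only if $q$ blocks $o$.

The graph $G$ has $O(N)$ vertices and is obtained in $O(N^2)$ time. The following properties are immediate from the construction.

- *P1:* Every cycle of $R$ has length at least $32$.
- *P2:* Distinct vertices of $R$ that have neighbors in $Q$ are at distance at least four in $R$.
- *P3:* A vertex of $R$ with neighbors in two parts is $s$ or $t$, and it is complete to both of those parts.

**Lemma 3.2.** *Let $v_1,\dots,v_5$ be distinct vertices of $G$ such that $v_1v_2v_3v_4$ is an induced path and $v_5$ is adjacent to $v_1$ and $v_4$. Up to reversing the path, we have*
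$$v_1=s,\qquad v_2\in Q_1,\qquad v_3\in Q_2,\qquad v_4=t,\qquad v_5\in Q_3.$$

*Proof.* Let $Z$ be the cycle $v_1v_2v_3v_4v_5$, which need not be induced. By P1, $Z$ meets $Q$. If $Z$ had an edge of $R$, then a maximal subpath of $Z$ in $R$ containing that edge would have length between one and three. Both ends of this subpath would have neighbors in $Q$, contradicting P2. Hence
$$\text{every edge of }Z\text{ has an end in }Q.\tag{1}$$

We claim that $v_1$ and $v_3$ are not both in $Q$. Suppose that they are. Being nonadjacent, they lie in the same part and so have the same neighbors in $Q$. Since $v_4$ is adjacent to $v_3$ and not to $v_1$, we have $v_4\in V(R)$. By (1), $v_5\in Q$. Since $v_5$ is adjacent to $v_1$, it lies in a different part from $v_1$ and $v_3$. Thus $v_4$ has neighbors in two parts, and by P3 it is complete to the part containing $v_1$. This contradicts $v_1v_4\notin E(G)$ and proves the claim. By symmetry, $v_2$ and $v_4$ are not both in $Q$.

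If $v_2\in V(R)$, then (1) puts both $v_1$ and $v_3$ in $Q$, contradicting the claim. Hence $v_2\in Q$, and symmetrically $v_3\in Q$. The claim now gives $v_1,v_4\in V(R)$, and (1) gives $v_5\in Q$.

The adjacent vertices $v_2$ and $v_3$ lie in different parts. If $v_5$ were in the part of $v_2$, then $v_4$ would have neighbors $v_3$ and $v_5$ in two parts. By P3, $v_4$ would then be adjacent to $v_2$, a contradiction. Symmetrically, $v_5$ is not in the part of $v_3$. So $v_2,v_3,v_5$ lie in three different parts.

Each of $v_1$ and $v_4$ therefore has neighbors in two parts, and P3 gives $\{v_1,v_4\}=\{s,t\}$. Reverse the path if necessary so that $v_1=s$. The common neighbor $v_5$ of $s$ and $t$ lies in $Q_3$, which forces $v_2\in Q_1$ and $v_3\in Q_2$. ∎

*Proof of Lemma 3.1.* Let $(q_1,q_2,q_3)$ be a solution. Choose in each stage an option blocked by none of $q_1,q_2,q_3$, and let $P$ be the union of the corresponding paths $R_o$. Then $P$ is an $st$-path whose interior contains no neighbor of $q_1$, $q_2$, or $q_3$. The path $sq_1q_2t$ is induced, and $q_3$ is adjacent to $s$ and $t$. Thus $(s,q_1,q_2,t,q_3)$ and $P$ form a jewel.

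Conversely, let $v_1,\dots,v_5$ and $P$ form a jewel of $G$. By Lemma 3.2, we may assume that
$$(v_1,\dots,v_5)=(s,q_1,q_2,t,q_3)\quad\text{with } q_i\in Q_i \text{ for each } i\in[3].$$
Each vertex of $Q$ is adjacent to two of $q_1,q_2,q_3$, so the interior of $P$ avoids $Q$. Hence $P$ is an $st$-path of $R$, and it contains $R_o$ for one option $o$ of each stage. The ports of these options are interior vertices of $P$, so none of them is adjacent to $q_1$, $q_2$, or $q_3$. Therefore none of these options is blocked by the triple, and $(q_1,q_2,q_3)$ is a solution. ∎

## 4 Concluding remarks

The gap between Theorem 1 and the $O(n^7)$ bound of [3] is wide, and this paper does not narrow it from above.

Theorem 2 is a lower bound for exact jewel detection only. It does not transfer to odd holes, because the graph of Lemma 3.1 may have an odd hole even when it has no jewel. In particular, it does not apply to a subroutine that may report any odd hole in place of a jewel, such as the subroutine for shallow holes in [3]. Under the two hypotheses, a combinatorial algorithm that recognizes perfect graphs in $O(n^{4-\varepsilon})$ time, or any algorithm that does so in $O(n^{3-\varepsilon})$ time, must avoid an exact test for jewels.

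We leave open whether recognizing perfect graphs is strictly harder than detecting triangles. The same question is open for the pyramid test, which takes $\tilde O(n^5)$ time in [9], and for finding a shortest odd hole [10].
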